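\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\Eqn}[1]{Eq.~(\ref{#1})}
\newcommand{\hp}{\hat{\mathbf p}}
\newcommand{\bchi}{\boldsymbol{\chi}}

\begin{document}
\title{Thermal Conductivity of Superfluid Fermi Gases at Low Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the low temperature limit of the phonon thermal conductivity
$\kappa$ of a three-dimensional superfluid in kinetic theory, for both signs
of the curvature of the phonon dispersion relation. For a concave dispersion
relation, as on the BCS side of the crossover, variational calculations have
found that $\kappa$ approaches a constant. We show that it diverges,
$\kappa\propto 1/[T^{2}\ln(1/T)]$, and obtain the exact coefficient from
matching upper and lower bounds. The divergence arises because small angle
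collisions almost conserve the phonon number current. For a convex dispersion
relation the coefficient of the law $\kappa\propto T^2$ has been bounded only
from below. We derive an upper bound as well, and fix the coefficient to about
$\pm3\%$. The result for the concave case also applies to superfluid neutron
matter and quark matter.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Experiments with homogeneous Fermi gases have measured the damping of first
and second sound and have imaged the flow of heat
\cite{Patel,Li,Yan}. Kinetic theory provides controlled limits with which such
data, and many-body calculations, can be compared. The thermal conductivity
was computed in this framework by Braby, Chao and Sch\"afer \cite{BCS10}.
Their result for the normal phase was later extended to the degenerate regime
\cite{Frank}, and the contribution of fermionic quasi-particles below $T_c$
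has recently been studied \cite{Quasi}. Here we are concerned with the lowest
temperatures, where heat is carried by phonons with energy
$\varepsilon_p=cp(1+\gamma p^2+\ldots)$.

The physics depends on the sign of $\gamma$. For $\gamma>0$ a phonon can split
in two. In this case Ref.~\cite{BCS10} obtained a slowly converging sequence
of lower bounds on $\kappa$, all proportional to $T^2$. For $\gamma<0$ the
leading process is binary scattering \cite{LK,KCS}. This case is realized on
the BCS side of the crossover. At unitarity the sign is not settled. A
measurement gives $\gamma k_F^2=-0.085(8)$ \cite{Biss}, while the random phase
approximation gives $+0.084$ and suggests that the measurement is biased by
finite momentum and temperature \cite{Castin}. The Boltzmann equation for
$\gamma<0$ has been treated with polynomial trial functions for color-flavor
locked (CFL) quark matter \cite{BCS09} and for neutron matter \cite{MST,MT}.
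These studies concluded that $\kappa$ becomes independent of $T$.

We will show that this conclusion is an artifact of the trial functions.
Let $\rho$ be the mass density, set $\hbar=k_B=1$, and define
\begin{equation}
 G=\frac1\rho\Big(1+\frac{\dif\ln c}{\dif\ln\rho}\Big)^2,\qquad
 \delta=\frac{|\gamma|T^2}{c^2},\qquad L=\ln\frac1\delta\, .
\end{equation}
Our main result is that for $T\to0$
\begin{equation}
\label{main}
 \kappa=K_-\,\frac{\gamma^2c^5}{G^2\,T^2L}\,\big[1+O(1/L)\big],\qquad
 K_-\simeq 399 \qquad (\gamma<0).
\end{equation}
The constant $K_-$ is given exactly in \Eqn{Kminus}. In the convex case
we find
\begin{equation}
\label{main2}
 \kappa=K_+\,\frac{\gamma^2T^2}{G},\qquad 232\le K_+\le245\qquad(\gamma>0).
\end{equation}

Several ingredients go back to the theory of liquid helium. Landau and
Khalatnikov recognized that small angle collisions equilibrate the phonons
that move in a common direction, and Khalatnikov used a direction dependent
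temperature and chemical potential to describe the phonon-roton gas
\cite{LK,Khal}. The two-stage character of the relaxation was developed by
Gurevich and Laikhtman \cite{GL}. It is known that the binary collision rate
scales as $T^7$, whereas anisotropies and the phonon number can take a time
of order $T^{-9}$ to relax \cite{Khal,CT}. The complete small angle
four-phonon amplitude is due to Kurkjian, Castin and Sinatra \cite{KCS}, and
the five-phonon rate to Castin and Tsimokha \cite{CT}. To our knowledge
\Eqn{main} and the upper bound in \Eqn{main2} are new, although we have not
been able to check the older helium papers in full.

Section \ref{sec:exc} describes the phonon interactions and states our
assumptions. The bounds on $\kappa$ are derived in Section \ref{sec:kappa} and
applied to the Fermi gas in Section \ref{sec:pr}. We discuss the range of
validity in Section \ref{sec:concl}. Error estimates and the evaluation of
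integrals are given in two appendices.

\section{Elementary Excitations}
\label{sec:exc}

We use the linearized Boltzmann equation for an infinite, isotropic phonon gas,
with golden rule rates computed from the low energy effective lagrangian
\cite{SW}. For $\gamma<0$ we keep $2\leftrightarrow2$ and $2\leftrightarrow3$
processes. Processes with more phonons are suppressed by further powers of $T$,
and gapped excitations are exponentially rare. The limit $T\to0$ is taken at
fixed, non-zero $\gamma$ and $G$.

We write $x=\varepsilon/T$ and $n(x)=1/(\me^x-1)$. In dimensionless formulas
momenta are measured in units of $T/c$, so that $p(x)=x(1+\delta x^2+\ldots)$
for $\gamma<0$. We cut the effective theory off at $x=\Lambda=L^2$, where the
occupation numbers are smaller than any power of $T$. Any higher power of $L$
gives the same result. The letter $C$ denotes positive constants that do not
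depend on $T$, and $\wp$ denotes positive quantities bounded by a fixed power
of $L$.

\subsection{Binary Collisions}

The matrix element for the merging of two collinear phonons is \cite{LK,CT}
\begin{equation}
\label{V}
 V=\big(Gc\,p_1p_2p_3/2\big)^{1/2}.
\end{equation}
In a relativistic superfluid this equation defines $G$. For the
process $1+2\to3+4$ we set
\begin{equation}
 X=x_1+x_2,\qquad \Pi=x_1x_2x_3x_4,\qquad w=\min_i x_i,\qquad
 \mathbf P=\mathbf p_1+\mathbf p_2 .
\end{equation}
The three channels carry the frequencies $\omega_s=X$, $\omega_t=x_1-x_3$ and
$\omega_u=x_1-x_4$. The inverse propagator of a channel with momentum
$\mathbf q$ is $D=p(\omega)^2-q^2$. At all angles we have
\begin{align}
\label{Ds}
 D_s&\simeq x_1x_2\big(|\hp_1-\hp_2|^2+6\delta X^2\big),\\
\label{Dt}
 -D_t&\simeq x_1x_3\big(|\hp_1-\hp_3|^2+6\delta\omega_t^2\big)
      \simeq x_2x_4\big(|\hp_2-\hp_4|^2+6\delta\omega_t^2\big).
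\end{align}
The relative corrections are $O(\delta X^2)$, up to logarithms, and $D_u$ follows
from $3\leftrightarrow4$. At fixed energies $P$ runs over an interval of length
$O(w)$, and $\delta X^3w\le D_s\le CwX$.

We need two kinematic inequalities. Momentum conservation can be written as
\[
 (p_1-p_3)\hp_1-(p_4-p_2)\hp_2=p_3(\hp_3-\hp_1)+p_4(\hp_4-\hp_2).
\]
We take the modulus, multiply by $\sqrt{x_1x_2}$, and use \Eqn{Dt} and
$\sqrt{x_2x_3}+\sqrt{x_1x_4}\le X$. This gives
$\omega_t^2x_1x_2|\hp_1-\hp_2|^2\le CX^2|D_t|$. The second term of $D_s$ obeys
the same bound, because $x_1x_2\le2\max(x_1x_3,x_2x_4)$. We also have
$\sum_{i=1,2}p_i|\hp_i-\hat{\mathbf P}|^2=2(p_1+p_2-P)\le2D_s/X$, and
likewise for the outgoing pair. Therefore
\begin{equation}
\label{kin}
 \frac{\omega_{t,u}^2}{|D_{t,u}|}\le C\,\frac{X^2}{D_s},\qquad
 |\hp_i-\hat{\mathbf P}|^2\le\frac{2D_s}{wX}\, .
\end{equation}

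A cubic vertex is a polynomial in the frequencies and squared momenta of its
legs, and time reversal makes it odd in the frequencies. We substitute
$q_i^2=p(\omega_i)^2-D_i$. The part that does not contain any $D_i$ is odd and
symmetric in three frequencies that add up to zero, so it is divisible by
$\omega_1\omega_2\omega_3$. A vertex with two legs on shell is thus
proportional to $\omega_1\omega_2\omega_3[1+O(\delta X^2)]+O(XD)$, with the
normalization fixed by \Eqn{V}. The tree amplitude is
\begin{equation}
\label{amp}
 A_4=\frac{GT^2}{c^2}\,\frac{\mathcal M}{\sqrt\Pi},\qquad
 \mathcal M=\Pi B+\mathcal R,\qquad
 B=\frac{\omega_s^2}{D_s}+\frac{\omega_t^2}{D_t}+\frac{\omega_u^2}{D_u},
\end{equation}
with $|\mathcal R|\le CX^4$. The remainder contains the contact vertex, the
terms in which a propagator cancels, and the $O(\delta X^2)$ corrections to the
pole terms. The last of these are $O(X^4)$ by Eqs.~(\ref{Ds}) and (\ref{kin}).

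The important region will be $\delta X^4\ll D_s\ll X^2$, where the angles are
small but dispersion is negligible. We define
\begin{equation}
 x_{1,2}=\tfrac12X(1\pm a),\qquad x_{3,4}=\tfrac12X(1\pm b),\qquad
 r=\sqrt{(1-a^2)(1-b^2)} .
\end{equation}
The momenta transverse to $\mathbf P$ are $\pm\mathbf k$ before the collision and
$\pm\mathbf k'$ after it, with $k^2=D_s(1-a^2)/4$ and $k'^2=D_s(1-b^2)/4$. Let
$\phi$ be the angle between $\mathbf k$ and $\mathbf k'$, and let
$d_\pm=1\pm(ab+r\cos\phi)$. Then $D_t=-D_sd_-/2$, $D_u=-D_sd_+/2$, and
\begin{equation}
\label{F}
 B=\frac{X^2}{D_s}\,F,\qquad
 F=1-\frac{(a-b)^2}{2d_-}-\frac{(a+b)^2}{2d_+}=\frac{r^2\sin^2\phi}{d_+d_-}\, .
\end{equation}
As a check, $F$ vanishes for coplanar momenta. This reproduces the known
cancellation of the leading amplitude in two dimensions \cite{CT}.

\subsection{Five-Phonon Processes}

We use two properties of these processes. First, the equilibrium number of
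$2\to3$ collisions per unit volume and time is asymptotically a finite constant
times $T^{12}$ \cite{Khal,CT}. Second, consider the absorption of a soft phonon
with momentum $\mathbf q$ and $x\ll1$ during a binary collision. The singular
diagrams are those in which it is attached to an external leg, and \Eqn{V} gives
\begin{equation}
\label{soft}
 A_5=A_4\sqrt{\frac{Gcq}{2}}\;\sum_{i=1}^4
 \frac{\pm p_i}{cq-\mathbf v_i\cdot\mathbf q}\;[1+O(x)] .
\end{equation}
The sign distinguishes incoming from outgoing legs, and $\mathbf v_i$ are the
group velocities. The denominators are different functions of
$\hat{\mathbf q}$, so the sum does not vanish identically. This process must be
kept because the binary rate of a soft phonon falls as $x^3$ \cite{KCS}, which
is too weak to control the heat carried by very long waves.

\section{Thermal Conductivity}
\label{sec:kappa}

In the rest frame of the normal fluid a temperature gradient produces a
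correction $-n(1+n)\,\bchi\cdot\nabla T/T^2$ to the distribution function,
with $\bchi=g(x)\hp$. The driving term is proportional to
$\mathbf j=\varepsilon_p\mathbf v_p-\lambda\mathbf p$, where the constant
$\lambda$ makes $\mathbf j$ orthogonal to $\mathbf p$ \cite{Khal,BCS09}.
The standard variational principle reads
\begin{equation}
\label{var}
 \kappa=\frac1{3T^2}\sup_g\frac1{\mathcal Q[g]}
 \Big[\int\!\frac{\dif^3p}{(2\pi)^3}\,n(1+n)\,\mathbf j\cdot\bchi\Big]^2 .
\end{equation}
Here $\mathcal Q$ is the sum over all reactions of the equilibrium rate per volume
times $|\Delta\bchi|^2$, where
$\Delta\bchi=\sum_{\rm in}\bchi-\sum_{\rm out}\bchi$. A reaction and its inverse
are counted once. The integral in the numerator equals
$(2\gamma T^6/\pi^2c^4)\,S[g]$, with
\begin{equation}
\label{S}
 S[g]=\int\dif x\,\sigma(x)g(x),\qquad
 \sigma(x)=x^3\Big(x^2-\frac{20\pi^2}7\Big)n(1+n)
\end{equation}
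up to corrections of order $\delta$. With these corrections included, both
$S$ and $\mathcal Q$ are unchanged if a multiple of $p(x)$ is added to $g$, and
$|\sigma|\le Cx(1+x^4)\me^{-x}$.

The function $g=1$ represents the phonon number current. It has a non-zero overlap
with the driving term,
\begin{equation}
\label{S1}
 S[1]=-120\Big[\frac{\pi^2}7\zeta(3)-\zeta(5)\Big]\simeq-78.949 .
\end{equation}
The trial functions of Refs.~\cite{BCS10,BCS09,MST} are odd polynomials in $x$,
so none of their truncated bases contains this mode.

\subsection{Concave Dispersion: Lower Bound}
\label{sec:lower}

The contribution of binary collisions is
\begin{equation}
 \mathcal Q_4=\frac18\int\prod_{i=1}^4\frac{\dif^3p_i}{(2\pi)^3}\,
 (2\pi)^4\delta^4(P_1+P_2-P_3-P_4)\,|A_4|^2\,N\,|\Delta\bchi|^2,
\end{equation}
where $P_i$ are the four-momenta and
$N=n_1n_2(1+n_3)(1+n_4)=\prod_i[2\sinh(x_i/2)]^{-1}$. At fixed $X$ and $\mathbf P$
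the measure $\dif^3p_1\dif^3p_2/(x_1x_2)$ reduces to $\dif x_1\dif\phi_1/P$,
where $\phi_1$ is the azimuth around $\mathbf P$. The same holds for the outgoing
pair. We therefore write $\mathcal Q=G^2T^{12}Q/(128\pi^5c^{13})$ with
$Q=Q_4+Q_5$, and obtain
\begin{equation}
\label{Q4}
 Q_4[g]\simeq\int\dif X\,\dif x_1\,\dif x_3\,\dif P\;
 N\,\big\langle\mathcal M^2|\Delta\bchi|^2\big\rangle,\qquad
 \kappa=\frac{512\pi}3\,\frac{\gamma^2c^5}{G^2T^2}\,\sup_g\frac{S[g]^2}{Q[g]}\, .
\end{equation}
The brackets denote the average over $\phi$.

At small angles $\dif P=\dif D_s/(2X)$ and $\mathcal M^2\propto1/D_s^2$. The
component of $\Delta\bchi$ along $\mathbf P$ tends to $g_1+g_2-g_3-g_4$. For a
fixed function that is not of the form $\alpha+\beta x$, the integral is
dominated by $D_s\sim\delta$, and $Q\propto1/\delta$. This is how a temperature
independent bound on $\kappa$ arises.

For $g=1$ this term is absent. What remains is the transverse component
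\[
 \Delta\bchi_\perp=\mathbf k\Big(\frac1{x_1}-\frac1{x_2}\Big)
                  -\mathbf k'\Big(\frac1{x_3}-\frac1{x_4}\Big),
\]
whose square is
\begin{equation}
 |\Delta\bchi_\perp|^2=\frac{4D_s}{X^2r^2}\big(a^2+b^2-2a^2b^2-2abr\cos\phi\big)
 =\frac{4D_s}{X^2r^2}\,d_+d_-(1-F).
\end{equation}
Combining this with \Eqn{F} we get
\begin{equation}
\label{log}
 B^2|\Delta\bchi_\perp|^2\,\dif P=2X\sin^2\!\phi\;F(1-F)\,\frac{\dif D_s}{D_s}\, .
\end{equation}
Every decade in angle between $\sqrt\delta$ and $1$ contributes equally, and the
integral over $D_s$ gives a factor $L$.

The average over $\phi$ is elementary, see Appendix \ref{app:int}. For $a>|b|$,
\begin{equation}
\label{ang}
 r^2\big\langle\sin^2\!\phi\;F(1-F)\big\rangle
 =\tfrac12(1-a)^2\big[a^2(2+a)+b^2(2-5a)\big].
\end{equation}
The condition $a>|b|$ means that phonon 2 is the softest, which is one of four
equivalent cases. We set $x_2=w$, $x_3=w+y$, $x_4=w+z$, $x_1=w+y+z$, and use
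$\Pi=X^4r^2/16$. The result is
\begin{equation}
\label{Q1}
 Q_4[1]=4JL+O(1),
\end{equation}
where
\begin{equation}
\label{J}
 J=\int_0^\infty\!\dif w\,\dif y\,\dif z\;w^2\big[2w(y^2+z^2)+3yz(y+z)\big]
 \prod_{i=1}^4\frac{x_i}{2\sinh(x_i/2)}\simeq2094 .
\end{equation}
We show in Appendix \ref{app:err} that all the terms omitted in
\Eqn{log} contribute $O(1)$.

In a five-phonon collision $|\Delta\bchi|^2\le25$ for $g=1$. The total rate of
these collisions has the same power $T^{12}$ that we removed from $\mathcal Q$, so
$Q_5[1]=O(1)$. We conclude that
\begin{equation}
\label{lower}
 \sup_g\frac{S[g]^2}{Q[g]}\ \ge\ \frac{S[1]^2}{4JL}\,\big[1-O(1/L)\big].
\end{equation}
This bound also holds if $Q_5$ is dropped. It therefore excludes a constant
$\kappa$ for the purely binary equation considered in Refs.~\cite{BCS09,MST}.

\subsection{Concave Dispersion: Upper Bound}
\label{sec:upper}

We now show that no square integrable $g$, even one that depends on $T$, does
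better at leading order. We normalize $Q[g]=1$. By adding a multiple of $p(x)$ we
arrange that the least squares fit of $g$ by a function $\alpha+\beta x$ on the
interval $[1,2]$ has $\beta=0$, and we write $g=\alpha+h$. For
$2\le R\le\Lambda$ let $\|\cdot\|_R$ be the $L^2$ norm on $I_R=[1/L,R]$. Since
every collision makes a non-negative contribution to $Q$, we are free to keep only
selected collisions, and only one component of $\Delta\bchi$.

We first show that $h$ is small. We keep the binary collisions with all
$x_i\in I_R$, $\sqrt\delta\le D_s\le2\sqrt\delta$ and $\pi/4\le\phi\le3\pi/4$.
Because $1-|ab|\ge r$, they satisfy $d_\pm\ge r(1-1/\sqrt2)\ge1/\wp$. Hence
\Eqn{F} holds with a relative error $\wp\sqrt\delta$, and $F\ge r^2/2$. Using
$N\ge\me^{-2R}$, we see that the weight of these collisions in \Eqn{Q4} at fixed
energies is at least $\me^{-2R}\delta^{-1/2}/\wp$. By \Eqn{kin} the longitudinal
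component of $\Delta\bchi$ differs from $g_1+g_2-g_3-g_4$ by at most
$\wp\sqrt\delta\sum_i|g_i|$. It follows that
\begin{equation}
\label{E}
 E_R[g]\equiv\Big[\int_{x_i\in I_R}\!\dif x_1\dif x_2\dif x_3\,
 (g_1+g_2-g_3-g_4)^2\Big]^{1/2}
 \le\wp\big(\delta^{1/4}\me^R+\delta^{1/2}\|g\|_R\big).
\end{equation}

The quantity $E_R$ controls the distance of $g$ from the linear functions. To see
this, map $I_R$ linearly to $[0,1]$, which preserves the constraint
$x_1+x_2=x_3+x_4$. The diagonal terms of the quadratic form then give
multiplication by $4[1-x^2/2-(1-x)^2/2]\ge2$. The cross terms have a bounded
kernel and define a compact operator. Zero is therefore an isolated eigenvalue.
Its eigenfunctions satisfy $g_1+g_2=g_3+g_4$ almost everywhere, so they are linear.
Scaling back, the best linear fit $\ell_R$ on $I_R$ obeys
$\|g-\ell_R\|_R\le CE_R[g]$.

On $[1,2]$ the function $\alpha-\ell_R$ is the orthogonal projection of $g-\ell_R$
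on the linear functions. Extending it to $I_R$ increases its norm by at most
$CR^{3/2}$. Thus $\|h\|_R\le\wp E_R[g]$. We insert
$\|g\|_R\le\|h\|_R+\sqrt R\,|\alpha|$ in \Eqn{E} and move the term
$\wp\sqrt\delta\,\|h\|_R$ to the left. For small $\delta$ this gives
\begin{equation}
\label{h}
 \|h\|_R\le\wp\big(\delta^{1/4}\me^R+\delta^{1/2}|\alpha|\big).
\end{equation}

Next we bound $\alpha$. Let $Q_\perp$ be the part of $Q_4$ that comes from
$\Delta\bchi_\perp$ and from collisions with all energies in $I_{\sqrt L}$.
Appendix \ref{app:err} shows that $Q_\perp[1]=4JL+O(1)$ and
$Q_\perp[h]\le\wp\|h\|^2_{\sqrt L}$. The triangle inequality gives
$1\ge|\alpha|\,Q_\perp[1]^{1/2}-\wp\|h\|_{\sqrt L}$. Since
$\wp\,\delta^{1/4}\me^{\sqrt L}$ vanishes faster than any power of $1/L$,
\begin{equation}
\label{alpha}
 |\alpha|\le(4JL)^{-1/2}\big[1+O(1/L)\big].
\end{equation}

It remains to control the soft phonons. In $Q_5$ we keep the absorption of a phonon
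with $x<1/L$ in collisions whose other four energies lie in $[1,2]$. We restrict
these energies, and all angles in units of $\sqrt\delta$, to a fixed small open set
on which $A_4$ and the sum in \Eqn{soft} stay away from zero. The binary collision
has a weight of order $1/\delta$. The soft phonon adds the phase space
$\delta\,x^2\dif x$, the Bose factor $1/x$, and the squared amplitude
$GT^4/(c^5\delta^2x)$. The product is of order $\dif x\,G/(\gamma^2c)$, with a
coefficient bounded below independently of $x$ and $T$. We also have
$g(x)^2\le2|\Delta\bchi|^2+8\sum_{i=1}^4g_i^2$. Integrating this inequality over the
selected collisions we find
\begin{equation}
\label{softbound}
 \int_0^{1/L}\dif x\,g^2\le C\,Q_5[g]+C\int_1^2\dif x\,g^2\le C,
\end{equation}
where the last step uses Eqs.~(\ref{h}) and (\ref{alpha}).

We can now estimate $S[g]=\alpha S[1]+S[h]$. For $x<1/L$ we have $|\sigma|\le Cx$.
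By \Eqn{softbound} and the Schwarz inequality this region contributes
$O(L^{-3/2})$ to $S[h]$. We divide the remaining range into $I_2$ and intervals
$[R-1,R]$, on which $|\sigma|\le\wp\,\me^{-R}$. By \Eqn{h} each of them contributes
at most $\wp\,\delta^{1/4}$, and there are no more than $L^2$ of them. Therefore
\begin{equation}
\label{upper}
 \sup_g\frac{S[g]^2}{Q[g]}\ \le\ \frac{S[1]^2}{4JL}\,\big[1+O(1/L)\big].
\end{equation}
The bounds (\ref{lower}) and (\ref{upper}) agree. Together with \Eqn{Q4} they
establish \Eqn{main}, with
\begin{equation}
\label{Kminus}
 K_-=\frac{614400\,\pi}{J}\Big[\frac{\pi^2}7\zeta(3)-\zeta(5)\Big]^2\simeq399 .
\end{equation}
The four-phonon contact coupling and the value of the five-phonon rate do not
enter this coefficient.

\subsection{Convex Dispersion}

For $\gamma>0$ we follow Ref.~\cite{BCS10} and keep the three-phonon process. At
leading order in $\delta$ it is collinear. The angular integrals of the energy
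delta function give $8\pi^2p_1p_2p_3\,\dif p_1\dif p_2/c$, and \Eqn{V} leads to
$\mathcal Q=GT^8Q_3/(16\pi^3c^8)$. Here
\begin{equation}
 Q_3[g]=\int_0^\infty\!\dif x\,\dif y\;W\,(\Delta g)^2,\qquad
 W=\frac{x^2y^2z^2}{8\sinh\frac x2\,\sinh\frac y2\,\sinh\frac z2}\, ,
\end{equation}
with $z=x+y$ and $\Delta g=g(x)+g(y)-g(z)$. \Eqn{var} takes the form
(\ref{main2}), with
\begin{equation}
 K_+=\frac{64}{3\pi}\,\mathcal D,\qquad \mathcal D=\sup_g\frac{S[g]^2}{Q_3[g]}\, .
\end{equation}
The first trial function of Ref.~\cite{BCS10} is equivalent to $g=x^3$ and gives
$\mathcal D\ge4.3$. The number current $g=1$ alone gives $30.4$, which indicates
why odd polynomials converge slowly. Combining $1$, $x^2$ and $x^3$ we obtain
$\mathcal D\ge34.2$, see Appendix \ref{app:int}.

Upper bounds on transport coefficients were introduced in Ref.~\cite{JSW}. We use
a dual principle of the Thomson type. If a function $\Phi(x,y)$ satisfies
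$\int\dif x\,\dif y\,\Phi\,\Delta g=S[g]$ for all $g$, the Schwarz inequality gives
$\mathcal D\le\int\dif x\,\dif y\,\Phi^2/W$. We choose $\Phi=xy\,\Psi''(z)$, with
$\Psi$ decaying at infinity. The constraint becomes the differential equation
$2x\Psi-x^3\Psi''/6=\sigma$, which is solved by
\begin{equation}
\label{Psi}
 \Psi(x)=\frac67\int_x^\infty\dif t\,\Big(\frac{x^4}{t^6}-\frac t{x^3}\Big)\sigma(t).
\end{equation}
This function is finite at $x=0$ because $S[x]=0$. Integrating over $x$ at fixed
$z$ we find
\begin{equation}
\label{U}
 \mathcal D\le\int_0^\infty\frac{\dif z}{z^2}\,
 \big(2z\sinh z-4\cosh z+4\big)\,\Psi''(z)^2\simeq36.0 .
\end{equation}
The two bounds on $\mathcal D$ give the interval in \Eqn{main2}.

\section{Prandtl Number and Sound Attenuation}
\label{sec:pr}

At unitarity $c^2=\xi k_F^2/(3m^2)$ and $G=16\pi^2/(3mk_F^3)$, where $\xi$ is the
Bertsch parameter. We define $\bar\gamma=\gamma k_F^2$ and
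$\kappa_0=m^{1/2}T_F^{3/2}$. Our results become
\begin{equation}
\label{fermi}
 \frac\kappa{\kappa_0}\simeq
 \begin{cases}
 (3.2\pm0.1)\,\bar\gamma^2\,(T/T_F)^2, & \gamma>0,\\[2mm]
 0.105\,\bar\gamma^2\,\xi^{5/2}\,
 \dfrac{(T_F/T)^2}{\ln[4\xi T_F^2/(3|\bar\gamma|T^2)]}, & \gamma<0 .
 \end{cases}
\end{equation}
The sign of $\gamma$ thus decides whether the thermal conductivity of the unitary
gas vanishes or diverges at zero temperature. In the BCS limit $\xi\to1$ and
$\gamma=-v_F^2/(45\Delta^2)$ \cite{MST}, where $\Delta$ is the gap. In this limit
\begin{equation}
 \kappa\simeq8.3\times10^{-4}\,\kappa_0\,
 \frac{T_F^6}{\Delta^4\,T^2\ln(15\Delta^2/T^2)}\, .
\end{equation}

The Prandtl number is ${\it Pr}=c_P\eta/(\rho\kappa)$, with $c_P\propto T^3$. We take
the scaling $\eta\propto T^{-5}$ of the phonon shear viscosity from
Refs.~\cite{LK,RS}. Then ${\it Pr}\propto T^{-4}$ for $\gamma>0$. For $\gamma<0$ the
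powers of $T$ cancel, and ${\it Pr}\propto\ln(1/T)$.

In the attenuation of second sound the ratio of the thermal to the viscous term is
of order $\rho_n\kappa/(c_P\eta)$, where $\rho_n\propto T^4$ is the normal density.
It scales as $T^8$ for $\gamma>0$ and as $T^4/L$ for $\gamma<0$. The dominance of
shear viscosity found in Ref.~\cite{BCS10} therefore extends to the concave case,
despite the divergence of $\kappa$.

\section{Conclusions}
\label{sec:concl}

We have found that heat conduction by phonons with a concave dispersion relation
is governed by the phonon number current. This current survives the fast collinear
collisions and decays at a rate of order $T^9\ln(1/T)$. The resulting law,
\Eqn{main}, is asymptotically exact within the kinetic theory defined in Section
\ref{sec:exc}. For a convex dispersion relation we have confined the coefficient of
the $T^2$ law to a narrow interval.

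The derivation depends only on $c$, $\gamma$ and $G$, so it applies to the phonon
gas of other isotropic superfluids, including the model of neutron matter in
Ref.~\cite{MST}. The CFL parameters used in Ref.~\cite{BCS09} correspond to
$c^2=1/3$, $\gamma=-11/(540\Delta^2)$ and $G=4\pi^2/(27\mu^4)$, where $\mu$ is the
quark chemical potential. We obtain
$\kappa\simeq5.0\times10^{-3}\,\mu^8/(\Delta^4T^2L)$. This exceeds the bound
$4.0\times10^{-2}\,\mu^8/\Delta^6$ given there by a factor $0.12\,(\Delta/T)^2/L$.

There are two limitations. We have not computed the constant that accompanies the
logarithm, so \Eqn{main} is approached slowly. This constant contains a five-phonon
term proportional to $G/(\gamma^2c)$, which is small in the BCS limit but grows
near the point where $\gamma$ changes sign. In addition, our result is a bulk
transport coefficient. It applies only if the system is large compared to the
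relaxation length of the slow mode. Atomic clouds at very low temperature will not
meet this condition, and their description requires boundary scattering to be
included.

\appendix
\section{Corrections to the Leading Logarithm}
\label{app:err}

Here we bound the terms omitted in \Eqn{Q1}. We use
$\Pi N\le C(1+X^4)\me^{-X}$ and $\Pi\le wX^3$. For $g=1$, \Eqn{kin} implies
\begin{equation}
 |B|\le\frac{CX^2}{D_s},\qquad |\Delta\bchi|^2\le\frac{CD_s}{wX},\qquad
 |\Delta\chi_\parallel|\le\frac{CD_s}{wX}\, .
\end{equation}
We integrate over $P$, whose range is $O(w)$. The $\mathcal R^2$ term is then bounded
by $CwNX^8$, the interference term by $C\,\Pi NX^5$, and the longitudinal part of
the pole term by $C\,\Pi^2NX^2/w\le C\,\Pi NX^5$. All three are integrable over the
energies. For the first one we use $w\le2\sqrt\Pi/X$.

The transverse part of the pole term obeys
\begin{equation}
\label{major}
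 N\Pi^2B^2|\Delta\bchi_\perp|^2\le C\,\Pi N\,\frac{X^6}{D_s}\, .
\end{equation}
The region $D_s>X^2/2$ therefore contributes $O(1)$. So does the region
$\delta X^3w\le D_s\le\delta X^4$, where the integral over $D_s$ produces the
integrable factor $\ln(X/w)$.

In the remaining range let $\epsilon=D_s/X^2+\delta X^4/D_s$. We remove the strips
in the $(a,b)$ plane where $1-a^2$, $1-b^2$ or $|a^2-b^2|$ is smaller than a number
$\nu$. By \Eqn{major} their contribution per unit of $\ln D_s$ is bounded by a
positive power of $\nu$. Outside the strips, $x_i/X$ and $d_\pm$ are bounded below
by powers of $\nu$. Expanding the kinematics then shows that \Eqn{log} holds with an
error $O(\epsilon\,\nu^{-k})$ for some fixed $k$. If we take $\nu$ to be a small
power of $\epsilon$, both errors are bounded by a positive power of $\epsilon$, and
their integral over $\dif D_s/D_s$ stays finite as $\delta\to0$. The main term has
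$\int\dif D_s/D_s=L-\ln(2X^2)$, which gives \Eqn{Q1}.

By \Eqn{major}, collisions with $w<1/L$ or with an energy above $\sqrt L$ contribute
$O(1)$. Hence $Q_\perp[1]=4JL+O(1)$. For a general function $h$, \Eqn{kin} gives
$|\Delta\bchi_\perp|^2\le\wp D_s\sum_ih_i^2$ and $N\mathcal M^2\le\wp/D_s^2$ when
all energies lie in $I_{\sqrt L}$. Since $\int\dif P/D_s\le\wp$ there, we obtain
$Q_\perp[h]\le\wp\|h\|_{\sqrt L}^2$.

\section{Collision Integrals}
\label{app:int}

The decimal values in this paper were obtained by hand from the series and the
one-dimensional integral described below.

\subsection{Angular Average}

For $a>|b|$ we have $\langle d_\pm\rangle=1\pm ab$,
$\langle d_\pm^{-1}\rangle=1/(a\pm b)$ and
$\langle d_\pm^{-2}\rangle=(1\pm ab)/(a\pm b)^3$. The identity
$r^2\sin^2\phi=-(a\pm b)^2+2(1\pm ab)d_\pm-d_\pm^2$ then gives
\begin{equation}
 \Big\langle\frac{r^2\sin^2\phi}{d_\pm}\Big\rangle=(1-a)(1\mp b),\qquad
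 \Big\langle\frac{r^2\sin^2\phi}{d_\pm^2}\Big\rangle=\frac{(1-a)(1\mp b)}{a\pm b}\, .
\end{equation}
We write $F(1-F)=(1-F)-(1-F)^2$ and use $d_++d_-=2$ in the cross term. The left
side of \Eqn{ang} becomes
\begin{equation}
 (1-a)\Big\{\sum_\pm(1\mp b)\Big[\frac{(a\pm b)^2}2-\frac{(a\pm b)^3}4\Big]
 -\frac{(a^2-b^2)^2}2\Big\},
\end{equation}
which expands to the right side.

\subsection{The Constant $J$}

Expanding each factor of $N$ in a geometric series gives
\begin{equation}
 N=\sum_{k\ge2}\;\sum_{l,m=1}^{k-1}M_{klm}\,\me^{-kw-ly-mz},\qquad
 M_{klm}=\min(l,m,k-l,k-m).
\end{equation}
The polynomial that multiplies $N$ in \Eqn{J} is
\begin{align}
 &2w^7(y^2+z^2)+w^6\big[4(y^3+z^3)+7yz(y+z)\big]\nonumber\\
 &+w^5\big[2(y^4+z^4)+12yz(y^2+z^2)+16y^2z^2\big]\nonumber\\
 &+w^4\big[5yz(y^3+z^3)+14y^2z^2(y+z)\big]+3w^3y^2z^2(y+z)^2 .
\end{align}
With $e_{pq}=\sum_{l,m}M_{klm}\,l^{-p}m^{-q}$ we get $J=\sum_{k\ge2}J_k$, where
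\begin{align}
 J_k={}&\frac{40320\,e_{31}}{k^8}+\frac{720\,(48e_{41}+28e_{32})}{k^7}
 +\frac{120\,(96e_{51}+144e_{42}+64e_{33})}{k^6}\nonumber\\
 &+\frac{24\,(240e_{52}+336e_{43})}{k^5}+\frac{6\,(288e_{53}+216e_{44})}{k^4}\, .
\end{align}
The terms with $k=2,\ldots,6$ are $1776$, $230.81$, $53.62$, $17.64$ and $7.25$. The
remaining terms fall as $k^{-4}$ and add up to $8.6$, so that $J\simeq2094$.

\subsection{Three-Phonon Integrals}

The trial functions $1$, $-x^2/2$ and $-x^3/3$ have $\Delta g=1$, $xy$ and $xyz$.
All the required integrals follow from $\int\dif x\,x^kn(1+n)=k!\,\zeta(k)$ and
\begin{equation}
 \int\dif x\,\dif y\;x^py^q\,n(x)n(y)[1+n(z)]
 =p!\,q!\sum_{l,m\ge1}\frac{\min(l,m)}{l^{p+1}m^{q+1}}\, .
\end{equation}
In this basis
\begin{equation}
 S\simeq-\begin{pmatrix}78.949\\786.63\\6609.7\end{pmatrix},\qquad
 Q_3\simeq\begin{pmatrix}205.29&2827.95&27675.5\\2827.95&65962.6&783783\\
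 27675.5&783783&10116500\end{pmatrix}.
\end{equation}
With the first one, two and three functions, $S^TQ_3^{-1}S$ equals $30.4$, $33.7$
and $34.2$.

For the upper bound we use $\Psi''=12\Psi/z^2-6\sigma/z^3$. We evaluate \Eqn{Psi} with
the Bernoulli series of $n(1+n)$ for $z\le3$ and with its exponential series for
larger $z$. At $z=1,2,\ldots,12$ the integrand of \Eqn{U} takes the values
\[
 0.54,\ 0.07,\ 2.66,\ 6.29,\ 7.68,\ 6.77,\ 4.92,\ 3.14,\ 1.84,\ 1.01,\ 0.53,\ 0.26 ,
\]
and it decays as $z^3\me^{-z}$. Quadrature gives $1.64$ for the range $z<3$ and
$34.3$ for the rest.

\end{document}
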